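\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\title{\Large\bf A short proof of the Gao--Yang theorem on packing branchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds' branching theorem tells when $k$ arc-disjoint $x$-arborescences of a digraph can be completed to arc-disjoint spanning ones. Gao and Yang extended it to the case where the arborescences are divided into groups, and the total out-degree of $x$ in each group must lie in a given interval. In this paper, we prove their theorem by a single induction and a single uncrossing argument, quoting only Edmonds' theorem. The lower and upper bounds are treated together, and they may be replaced by an integer-valued submodular bound.
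\end{abstract}

{\em Keywords: Arborescences; Branchings; Packings; Submodular functions; Uncrossing}

{\em AMS subject classifications. 05C20, 05C70, 05B35}

\section{Introduction}

Digraphs are finite and loopless, and parallel arcs are allowed. We write $[k]=\{1,\ldots,k\}$, $\Omega+u=\Omega\cup\{u\}$ and $\widetilde f(X)=\sum_{v\in X}f(v)$. The number of arcs of an arc set $A'$ that enter a vertex set $X$ is $d^-_{A'}(X)$, and the out-degree of a vertex $x$ in a subdigraph $F$ is $d^+_F(x)$.

An \emph{$x$-arborescence} is a directed tree in which every vertex can be reached from the \emph{root} $x$. A \emph{branching} is a spanning subdigraph whose components are arborescences; their roots form its \emph{root set}. The starting point of the subject, and the only result we use without proof, is due to Edmonds.

\begin{theorem}[\cite{Ed}]\label{edmonds}
Let $R_1,\ldots,R_k$ be nonempty sets of vertices of a digraph. The digraph has arc-disjoint branchings with root sets $R_1,\ldots,R_k$ if and only if each nonempty vertex set $X$ is entered by at least $|\{i:R_i\cap X=\emptyset\}|$ arcs.
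\end{theorem}

Throughout, $F_1,\ldots,F_k$ are arc-disjoint $x$-arborescences in a digraph $D=(V+x,A)$. A \emph{completion} consists of arc-disjoint spanning $x$-arborescences $F^*_1,\ldots,F^*_k$ of $D$ with $F_i\subseteq F^*_i$. Let $A_0$ be the set of arcs that lie in no $F_i$, and call an arc of $A_0$ \emph{spare} if its tail is $x$. Let $m(v)$ be the number of spare arcs with head $v$, and let $\gamma=\widetilde m(V)$. For $X\subseteq V$, let $\rho(X)$ be the number of arcs of $A_0$ from $V\setminus X$ to $X$, so that
\[
d^-_{A_0}(X)=\rho(X)+\widetilde m(X).
\]
For $I\subseteq[k]$, put $\overline I=[k]\setminus I$ and
\[
P_I(X)=\{i\in I: X\cap V(F_i)=\emptyset\},\qquad w_I(v)=\min\{|P_I(v)|,\,m(v)\},
\]
where $P_I(v)$ means $P_I(\{v\})$. We abbreviate $P_{[k]}$ to $P$. By Theorem~\ref{edmonds}, applied to $(V+x,A_0)$ with $R_i=V(F_i)$, a completion exists if and only if
\begin{equation}\label{cut}
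d^-_{A_0}(X)\ge |P(X)|\qquad\text{for all }\emptyset\ne X\subseteq V.
\end{equation}

Deleting $x$ from $F_i^*$ leaves a branching with $d^+_{F_i^*}(x)$ roots, so bounds on these degrees are cardinality constraints on root sets. Cai \cite{Cai} and Frank \cite{Fr78} bounded the number of arborescences rooted at each vertex. B\'erczi and Frank \cite{BF1,BF2} bounded the number of roots of each branching and studied the related covering problems for bipartite graphs, relying on the min-max theorem of Frank and Jord\'an \cite{FJ}. For later extensions to hypergraphs, see \cite{HMS,HS}. The following is the main theorem of Gao and Yang.

\begin{theorem}[{\cite[Theorem 1.10]{GY}}]\label{main}
Let $\{I_1,\ldots,I_l\}$ be a partition of $[k]$, and let $0\le c_\alpha\le c'_\alpha$ be integers for $\alpha\in[l]$. When $I$ is a union of parts, put
\[
a(I)=\sum_{I_\alpha\subseteq I}c_\alpha-\sum_{i\in I}d^+_{F_i}(x),\qquad
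b(I)=\sum_{I_\alpha\subseteq I}c'_\alpha-\sum_{i\in I}d^+_{F_i}(x).
\]
There is a completion with $c_\alpha\le\sum_{i\in I_\alpha}d^+_{F^*_i}(x)\le c'_\alpha$ for all $\alpha\in[l]$ if and only if, for every union $I$ of parts and all disjoint nonempty sets $X_1,\ldots,X_t\subseteq V$ $(t\ge0)$,
\begin{equation}\label{lower}
\sum_{j=1}^t d^-_{A_0}(X_j)\ge\sum_{j=1}^t|P_I(X_j)|+a(\overline I)-\widetilde w_{\overline I}\bigl(V\setminus\cup_{j=1}^tX_j\bigr)
\end{equation}
and
\begin{equation}\label{upper}
\sum_{j=1}^t\bigl(|P_I(X_j)|-\rho(X_j)\bigr)\le b(I).
\end{equation}
\end{theorem}

In \cite{GY} it is also assumed that $b(I_\alpha)\ge0$; this is the case $t=0$ of (\ref{upper}). The proof given there has three inductions: one for lower bounds, one for upper bounds, and one to combine them. Each adds spare arcs one at a time, and most of the work goes into finding an arc that may safely be added. For the upper bounds this requires least and greatest tight families of sets, three kinds of uncrossing steps, and a tournament on the parts.

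Our proof also removes one spare arc at a time, but avoids this work in two ways. First, we give the spare arcs of $F_i^*$ colour $i$ and the unused spare arcs colour $0$. A lower bound on some colours is then an upper bound on the others, and (\ref{lower}) and (\ref{upper}) become one condition. Second, we do not search for a safe step. We take an arbitrary spare arc and show that, if every colour were forbidden for it, the sum of the obstructions would violate that condition.

The idea of adding up one obstruction for each candidate, uncrossing the sum and cutting it into antichains comes from the proof of the theorem of Frank and Jord\'an \cite{FJ}, although we do not use that theorem. Our boxes are a form of the sets to which B\'erczi and Frank \cite{BF1,BF2} apply it, and the boxes of Type~2 correspond to their special treatment of singletons. The extra colour is the usual way of lifting a generalized polymatroid to a base polyhedron (see \cite{Fr11}).

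Section 2 defines boxes and proves the uncrossing lemma. Section 3 contains the induction and the proof of Theorem~\ref{main}. Section 4 collects some consequences.

\section{Boxes and uncrossing}

A set function $f$ is \emph{submodular} if $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y$ in its domain. Being an in-degree function, $\rho$ is submodular.

Let $S=[k]+0$ be the set of \emph{colours}. A \emph{box} is a pair $B=(C,X)$ with $C\subseteq S$ and $\emptyset\neq X\subseteq V$, of one of the following two types. Each box has a \emph{demand} $q(B)$.

\smallskip
\noindent{\em Type $1$}: $C\subseteq P(X)$. Here $q(B)=|C|-\rho(X)$.

\noindent{\em Type $2$}: $X=\{v\}$ and $0\in C\subseteq P(v)+0$. Here $q(B)=m(v)-|P(v)\setminus C|$.
\smallskip

\noindent As we shall see, in any completion at least $q(B)$ spare arcs have their colour in $C$ and their head in $X$. The box $(C,X)$ \emph{contains} the pairs $(i,v)\in C\times X$. For a multiset $\mathcal G$ of boxes, $q(\mathcal G)$ is the sum of their demands.

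For boxes $B=(C,X)$ and $B'=(C',X')$, write $B\preceq B'$ if $C\supseteq C'$ and $X\subseteq X'$, and put
\[
B\wedge B'=(C\cup C',\,X\cap X'),\qquad B\vee B'=(C\cap C',\,X\cup X').
\]

\begin{proposition}\label{pair}
If $X\cap X'\ne\emptyset$, then $B\wedge B'$ and $B\vee B'$ are boxes, and
\[
q(B\wedge B')+q(B\vee B')\ge q(B)+q(B').
\]
No pair $(i,v)$ lies in more of these two boxes than of $B$ and $B'$.
\end{proposition}

\begin{proof}
Suppose both boxes have Type 1. As $P(X\cap X')\supseteq P(X)\cup P(X')$ and $P(X\cup X')=P(X)\cap P(X')$, we get two boxes of Type 1, and the inequality is the submodularity of $\rho$.

Otherwise we may assume that $0\in C$ and $X=\{v\}\subseteq X'$. Then the operation only moves the colours of $C'\setminus C\subseteq P(v)$ from $B'$ to $B$. Both remain boxes of their original types. One demand rises by $|C'\setminus C|$ and the other falls by the same amount.

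Finally, a pair in one of the new boxes lies in $B$ or $B'$, and a pair in both new boxes lies in both $B$ and $B'$.
\end{proof}

Let $\mathcal L$ be a family of subsets of $S$ that contains $\emptyset$ and $S$ and is closed under union and intersection. Let $\beta:\mathcal L\to\mathbb Z$ be submodular, with $\beta(\emptyset)=0$. A \emph{$J$-family} is a possibly empty set of boxes $(C_j,X_j)$ with all $C_j\subseteq J$ and with the $X_j$ pairwise disjoint. Our single condition is
\begin{equation}\label{star}
q(\mathcal F)\le\beta(J)\qquad\text{for every $J\in\mathcal L$ and every $J$-family $\mathcal F$.}
\end{equation}

\begin{lemma}\label{sum}
Assume (\ref{star}). Let $J_1,\ldots,J_N\in\mathcal L$, and for $i\in S$ let $n_i=|\{s:i\in J_s\}|$. If $\mathcal G$ is a finite multiset of boxes and every pair $(i,v)$ lies in at most $n_i$ of them, then
\[
q(\mathcal G)\le\sum_{s=1}^N\beta(J_s).
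\]
\end{lemma}

\begin{proof}
Replacing two incomparable sets $J_s$ by their union and intersection preserves every $n_i$, does not increase $\sum\beta(J_s)$, and increases $\sum|J_s|^2$. So we may assume that $J_1\supseteq\cdots\supseteq J_N$. Put $J_s=\emptyset$ for $s>N$.

Likewise, if two incomparable boxes $B,B'$ of $\mathcal G$ share a vertex, replace them by $B\wedge B'$ and $B\vee B'$. By Proposition~\ref{pair}, the hypothesis is preserved and $q(\mathcal G)$ does not decrease. The two numbers $|X|-|C|$ keep their sum and move strictly apart, so $\sum_{(C,X)\in\mathcal G}(|X|-|C|)^2$ increases, and the process stops. So we may assume that boxes of $\mathcal G$ that share a vertex are comparable.

Let $\mathcal G_1$ consist of one copy of each minimal box of $\mathcal G$, let $\mathcal G_2$ consist of one copy of each minimal box of what remains, and so on. The boxes of $\mathcal G_s$ are pairwise incomparable, so their vertex sets are disjoint. A box $(C,X)\in\mathcal G_s$ is the top of a chain $B_1\preceq\cdots\preceq B_s$ with $B_r\in\mathcal G_r$. If $v$ is a vertex of $B_1$ and $i\in C$, then all $s$ of these boxes contain $(i,v)$. Hence $n_i\ge s$, that is, $i\in J_s$.

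Thus $\mathcal G_s$ is a $J_s$-family for every $s\ge1$, and (\ref{star}) gives $q(\mathcal G_s)\le\beta(J_s)$. Summing over $s$ proves the lemma.
\end{proof}

\section{Arborescence augmentation with bounded root degrees}

\subsection{Submodular bounds}

Given a completion, a spare arc has colour $i$ if it lies in $F^*_i$, and colour $0$ if it lies in none of them. For $J\subseteq S$, let $y(J)$ be the number of spare arcs whose colour is in $J$.

\begin{theorem}\label{general}
Let $\mathcal L$ and $\beta$ be as in Section 2, with $\beta(S)=\gamma$. There is a completion with $y(J)\le\beta(J)$ for all $J\in\mathcal L$ if and only if (\ref{star}) holds.
\end{theorem}

\begin{proof}
\textbf{($\Rightarrow$) Necessity:}
We show that for each box $B=(C,X)$, at least $q(B)$ spare arcs have their colour in $C$ and their head in $X$. Adding over a $J$-family $\mathcal F$ then gives $q(\mathcal F)\le y(J)\le\beta(J)$.

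Let $B$ have Type 1. For each $i\in C$, some arc of $F_i^*$ enters $X$, and it lies in $A_0$ because $X\cap V(F_i)=\emptyset$. At most $\rho(X)$ of these $|C|$ arcs have their tail in $V$, and the others are spare.

Let $B$ have Type 2, with $X=\{v\}$. Each $F_i^*$ has just one arc entering $v$, so the nonzero colours of the $m(v)$ spare arcs entering $v$ are distinct and lie in $P(v)$. Hence at most $|P(v)\setminus C|$ of these arcs have a colour outside $C$.

\smallskip
\noindent\textbf{($\Leftarrow$) Sufficiency:}
We use induction on $\gamma$. Let $\gamma=0$. Applying (\ref{star}) to $J=S$ and the single box $(P(X),X)$ gives (\ref{cut}), so a completion exists. Applying it to the empty family gives $\beta(J)\ge0=y(J)$.

Now let $\gamma>0$, and fix any spare arc $e=xv$. For each $i\in P(v)+0$, form a smaller instance by giving $e$ colour $i$: add $e$ to $F_i$ if $i\ne0$, and delete $e$ from $D$ if $i=0$. In both cases replace $\beta$ by
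\[
\beta_i(J)=\beta(J)-|J\cap\{i\}|.
\]
This function is submodular, with $\beta_i(\emptyset)=0$ and $\beta_i(S)=\gamma-1$. A solution of the smaller instance solves the original one. By induction, we may therefore assume that each smaller instance violates (\ref{star}). That is, it has a set $J_i\in\mathcal L$ and a $J_i$-family $\mathcal F_i$ with $q_i(\mathcal F_i)>\beta_i(J_i)$, where $q_i$ is its demand function.

Every box $B$ of the smaller instance is a box of the original one, and
\begin{equation}\label{change}
q_i(B)=\begin{cases}q(B)-1&\text{if $B$ contains $(i,v)$,}\\ q(B)&\text{otherwise.}\end{cases}
\end{equation}
Indeed, $\rho$ does not change, so only the boxes of Type 2 at $v$ need checking. If $i=0$, these are exactly the boxes containing $(0,v)$, and $m(v)$ drops by one. If $i\ne0$, no box of the smaller instance contains $(i,v)$, and $m(v)$ and $|P(v)\setminus C|$ both drop by one.

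By (\ref{star}) and (\ref{change}),
\[
\beta(J_i)-|J_i\cap\{i\}|<q_i(\mathcal F_i)\le q(\mathcal F_i)\le\beta(J_i).
\]
All terms are integers, so
\begin{equation}\label{tight}
i\in J_i,\qquad q(\mathcal F_i)=\beta(J_i),\qquad\text{and no box of $\mathcal F_i$ contains $(i,v)$.}
\end{equation}

Let $\mathcal G$ be the multiset union of all the $\mathcal F_i$, together with the box $B_0=(P(v)+0,\{v\})$, whose demand is $m(v)>0$. A pair $(h,u)$ lies in at most one box of $\mathcal F_i$, and in none unless $h\in J_i$. If it also lies in $B_0$, then $u=v$ and $h\in P(v)+0$; in this case, by (\ref{tight}), it lies in no box of $\mathcal F_h$ although $h\in J_h$. So every pair $(h,u)$ lies in at most $|\{i:h\in J_i\}|$ boxes of $\mathcal G$. Lemma~\ref{sum} now gives
\[
m(v)+\sum_i\beta(J_i)=q(\mathcal G)\le\sum_i\beta(J_i),
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

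Let $\mathcal L$ consist of the sets $I$ and $I+0$, where $I$ is a union of parts, and define
\[
\beta(I)=b(I),\qquad\beta(I+0)=\gamma-a(\overline I).
\]
Then $\beta(\emptyset)=0$ and $\beta(S)=\gamma$. Since $a$ and $b$ are additive, the submodular inequality is an equality for two sets that both contain $0$ or both avoid it. For $I$ and $I'+0$, its left side exceeds its right side by $b(I\setminus I')-a(I\setminus I')\ge0$. So Theorem~\ref{general} applies, and it remains to translate its two sides.

For a completion, $y(I)=\sum_{i\in I}\bigl(d^+_{F_i^*}(x)-d^+_{F_i}(x)\bigr)$ and $y(I+0)=\gamma-y(\overline I)$. Hence $y\le\beta$ on $\mathcal L$ means that $a(I)\le y(I)\le b(I)$ for every union $I$ of parts. This is equivalent to the required degree bounds.

For $J=I$, a $J$-family has only boxes of Type 1. If their vertex sets are $X_1,\ldots,X_t$, the total demand is largest for the colour sets $P_I(X_j)$. So (\ref{star}) for $J=I$ is (\ref{upper}).

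For $J=I+0$, let $X_1,\ldots,X_t$ be the vertex sets of the boxes of Type 1, and put $U=V\setminus\cup_{j}X_j$. The best colour sets are again $P_I(X_j)$. Each $v\in U$ carries at most one box of Type 2, and the best one is $(P_I(v)+0,\{v\})$. So the largest possible contribution of $v$ is $\max\{m(v)-|P_{\overline I}(v)|,\,0\}=m(v)-w_{\overline I}(v)$. Thus (\ref{star}) for $J=I+0$ reads
\[
\sum_{j=1}^t\bigl(|P_I(X_j)|-\rho(X_j)\bigr)+\widetilde m(U)-\widetilde w_{\overline I}(U)\le\gamma-a(\overline I).
\]
Since $\gamma-\widetilde m(U)=\sum_j\widetilde m(X_j)$ and $\rho(X_j)+\widetilde m(X_j)=d^-_{A_0}(X_j)$, this is (\ref{lower}). The proof of Theorem~\ref{main} is complete.\hfill\rule{3mm}{3mm}

\section{Remarks}

The two one-sided theorems from which Gao and Yang derive Theorem~\ref{main} now follow from it. For lower bounds alone \cite[Theorem 1.5]{GY}, take $c'_\alpha=c_\alpha+|A|+k|V|$. The upper bounds and (\ref{upper}) then hold automatically, leaving (\ref{lower}). For upper bounds alone \cite[Theorem 1.8]{GY}, take $c_\alpha=0$. Then $a(\overline I)\le0$, so (\ref{cut}) implies (\ref{lower}); conversely, (\ref{cut}) is the case $t=1$, $I=[k]$ of (\ref{lower}). The conditions are therefore (\ref{cut}) and (\ref{upper}).

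The paper \cite{GY} ends by asking whether Theorem~\ref{main} implies the theorem of Cai \cite{Cai} and Frank \cite{Fr78}. It does. Let $(V,A')$ be a digraph with $V\neq\emptyset$, and let $0\le f\le g$ be integer functions on $V$ with $\widetilde f(V)\le k$. We seek $k$ arc-disjoint spanning arborescences such that each $v$ is the root of at least $f(v)$ and at most $g(v)$ of them.

Add a vertex $x$ and $g(v)$ parallel arcs $xv$ for each $v$. For each $v$, let $f(v)$ of the $F_i$ consist of a single arc $xv$, and let the remaining $F_i$ consist of $x$ alone. Take $l=1$, $c_1=0$ and $c'_1=k$. In a completion obeying this bound, each $F_i^*$ has exactly one arc leaving $x$. Deleting $x$ thus gives a packing of the desired kind, and up to numbering every such packing arises in this way. Here $|P(X)|=k-\widetilde f(X)$, $\rho=d^-_{A'}$ and $m=g-f$. Condition (\ref{upper}) is trivial for $I=\emptyset$, while (\ref{cut}) and the case $I=[k]$ of (\ref{upper}) become
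\[
d^-_{A'}(X)+\widetilde g(X)\ge k
\qquad\text{and}\qquad
\sum_{j=1}^td^-_{A'}(X_j)\ge k(t-1)+\widetilde f\bigl(V\setminus\cup_{j=1}^tX_j\bigr).
\]
These are the conditions of Cai and Frank.

\end{document}
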